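\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\su}{\Delta_{\mathrm{sp}}}
\newcommand{\loc}{\Delta_{\mathrm{loc}}}
\newcommand{\lu}{\Delta_\alpha}
\newcommand{\bu}{\Delta_\Omega}
\newcommand{\pu}{\Delta_{\mathrm{past}}}
\newcommand{\fu}{\Delta_{\mathrm{future}}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Minimax IF decoding]{Minimax decoding of leaky integrate-and-fire, boundary effects and uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
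A leaky integrate-and-fire sampler turns a signal observed during a finite time into a signed spike train. We determine how accurately an approximately bandlimited signal can be recovered from this output, at every instant of the observation window. An explicit linear decoder attains the minimax error up to an absolute factor. It needs no information on the leakage, its error bound does not involve the number of spikes, and it tolerates displaced, lost and spurious spikes. For real bandlimited signals we also find the asymptotically exact error, in terms of a \emph{local bandwidth} defined by an elliptic integral. This strengthens a theorem of Carbajal and Romero and explains the robustness to leakage that they observed numerically.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Approximate encoding by integrate-and-fire}
An integrate-and-fire (IF) sampler accumulates its input, loses charge at a rate $\alpha$, and emits a spike whenever the charge reaches a threshold $\theta$. If a large bias is added to the input, time encoders of this kind fire often enough to determine a bandlimited signal \cite{LT04}. Without a bias, a weak signal may produce no spikes, and recovery can only be approximate. Feichtinger, Pr\'incipe, Romero, Singh Alvarado and Velasco \cite{FPRAV12} showed that an accuracy proportional to $\theta$ is attainable for bandlimited signals.

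Carbajal and Romero \cite{CR24} extended this to signals of approximate bandwidth $\Omega\ge1$, observed on a finite window $[0,T]$ by an imperfectly known device. Suppose that $|\alpha-\alpha_0|\le\lu<\alpha_0$, and that the $n$ firing times are known with total error $\su$. Let $\sigma$ be the logarithm of the ratio between the size of the unobserved charge and $\theta$. Their main theorem states that a decoder $f_\Omega$, the \emph{bandwidth-based Ansatz}, satisfies
\begin{equation}\label{eq_old}
|f(t)-f_\Omega(t)|\le C\theta(\alpha_0+\lu+\Omega)\Big[1+\frac{n\lu}{\alpha_0-\lu}+\su(\alpha_0+n\Omega)\Big]
\end{equation}
on the \emph{inference window}
\begin{equation}\label{eq_oldw}
\frac{\sigma}{\alpha_0-\lu}+\frac{4\sigma^2}{\Omega}\le t\le T-\frac{4\sigma^2}{\Omega}.
\end{equation}
We know of no later improvement of this result, and of no matching lower bound. It has three limitations. The bound grows with $n$, which can be of order $1/\theta$. It blows up as $\lu\to\alpha_0$, whereas the experiments in \cite{CR24} show almost no effect, a discrepancy left open there. Finally, the window \eqref{eq_oldw} is empty when the leakage or the threshold is small enough.

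\subsection{Contribution}
We remove these limitations and prove that the resulting bound is optimal. As a first step, we show that $n$, $\lu$ and the delay $\sigma/(\alpha_0-\lu)$ can be deleted from \eqref{eq_old} and \eqref{eq_oldw}. Our main result adds a boundary correction to the Ansatz and gives an estimate on all of $[0,T]$, in which $\Omega$ is replaced by a local bandwidth. With exact spikes, no decoder does better at any instant, up to an absolute factor. For real bandlimited signals, outside thin layers at the endpoints, the best possible error is asymptotically
\[
\theta\sqrt{\alpha^2+4\pi^2\Omega^2+\frac{N^2}{t(T-t)}},
\]
where $N$ is determined by $\sigma$ and $\Omega T$ through \eqref{eq_N}.

The first step combines known ideas. Thao, Rzepka and Mi\'skowicz \cite[Section III]{TRM23} studied the low-pass filtered spike train as a decoder and related it to \cite{FPRAV12}. Moser and Lunglmayr \cite{ML24} showed that a signal and its spike train differ by at most $\theta$ in a leaky Alexiewicz norm. Integration by parts against a bounded state is standard in sigma-delta quantization \cite{DD03}.

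For the remaining results we work in the framework of optimal recovery \cite{MR77}. Polynomial fits of logarithmic degree are familiar from stable extrapolation \cite{BDM19}, and polynomials subject to two bounds of different size are studied in \cite{AS21}. That sharp Bernstein factors are normal derivatives of potentials is a classical principle; see \cite{KNT21}. One step of our argument is a variant of the local Boas inequality of Tao \cite{Tao26}. Our lower bounds use superoscillating signals (cf.\ \cite{TGK15}), and elliptic integrals like \eqref{eq_N} occur in the asymptotics of prolate spheroidal functions \cite{BK17}. To our knowledge, the corrected decoder, the minimax profile and its exact constant are new.

\section{Results}
\subsection{The sampler and the goal}
Signals are bounded continuous functions $f:\R\to\mathbb C$. Fix $T,\theta>0$ and $\alpha\ge0$, and set $t_0=0$. The firing time $t_j$ is the first instant in $(t_{j-1},T]$, if there is one, at which
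\[
\int_{t_{j-1}}^{t_j}f(x)e^{\alpha(x-t_j)}\,dx=\theta q_j\qquad\text{for some }|q_j|=1.
\]
The output is the measure $\mu=\sum_{j=1}^nq_j\delta_{t_j}$, and the goal is to estimate $f(t)$ for $t\in[0,T]$.

We write $d=d(t)=\min\{t,T-t\}$, $\omega=2\pi\Omega$ and $\sinc x=\sin(x)/x$. The supremum norm on $E$ is $\|\cdot\|_E$, and functions are identified with the measures that have them as densities. The letter $C$ and the symbols $\lesssim$, $\asymp$ stand for constants that are absolute once the cut-off $\psi$ below is fixed.

\subsection{Sources of uncertainty}
\subsubsection{The leakage} Our decoders use no information about $\alpha$.

\subsubsection{The unobserved signal} For $\alpha>0$ let
\[
\pu=\sup_{t\le0}\Big|\int_{-\infty}^tf(x)e^{\alpha(x-t)}dx\Big|,\qquad
\fu=\sup_{t>t_n}\Big|\int_{t_n}^tf(x)e^{\alpha(x-t)}dx\Big|.
\]
We say that $f$ has \emph{logarithmic uncertainty at most} $\sigma\ge0$ if one of the following holds:
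\begin{itemize}
\item[(P1)] $\alpha>0$ and $\max\{\pu,\fu\}\le\theta e^\sigma$;
\item[(P2)] $|f|\le\theta(\alpha+\omega)e^\sigma$ outside $[0,T]$.
\end{itemize}
The number $\sigma$ of \cite{CR24} satisfies (P1). Condition (P2) covers $\alpha=0$, and lets one choose $\sigma$ from an amplitude bound alone.

\subsubsection{The spikes} The decoder receives a finite spike train $\mu'$, which may differ from $\mu$ in times, phases and number of spikes. We measure the difference at scale $h>0$ by
\[
\loc(h)=\sup_{y\in\R}\Big|\int(h-|x-y|)_+\,d(\mu-\mu')(x)\Big|.
\]
In the model of \cite{CR24}, $\mu'=\sum_jq_j\delta_{t_j'}$ and $\su=\sum_j|t_j-t_j'|$. Since the integrand is $1$-Lipschitz, in that model
\begin{equation}\label{eq_locsu}
\loc(h)\le\su\qquad\text{for all }h>0.
\end{equation}

\subsection{Global and local bandwidth}
Let $B_\omega$ be the space of entire functions of exponential type at most $\omega$ that are bounded on $\R$. We use the classical bounds $|g(z)|\le\|g\|_\R e^{\omega|\im z|}$ and $\|g'\|_\R\le\omega\|g\|_\R$ for $g\in B_\omega$ \cite{Boas}. We say that $f$ has \emph{bandwidth $\Omega$ with tolerance $\bu$} if $\|f-g\|_\R\le\bu$ for some $g\in B_\omega$. This is implied by the condition of \cite{CR24}, namely $\hat f\in L^1$ and $\int_{|\xi|>\Omega}|\hat f|\le\bu$, where $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$.

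Suppose that $\Omega T\ge1$ and $\sigma\ge1$. Put $c=\omega T/2$, and let $N>0$ be the unique solution of
\begin{equation}\label{eq_N}
\int_0^\infty\big(N^2-c^2\sinh^2s\big)_+^{1/2}\,ds=\sigma.
\end{equation}
The \emph{local bandwidth} is
\[
\Lambda(t)=\sqrt{\omega^2+\frac{N^2}{t(T-t)+(T/N)^2}},\qquad 0\le t\le T.
\]
In Section \ref{sec_ex} we show that, for $\omega T\ge2\sigma$,
\begin{equation}\label{eq_long}
\Lambda(t)\asymp\Omega\sqrt{1+\frac{\sigma}{\Omega d(t)+1/\sigma}}.
\end{equation}

\subsection{The Ansatz and its boundary correction}
As in \cite{CR24}, fix a smooth $\psi$ with $|\psi(x)|,|\psi'(x)|\le Ce^{-\sqrt{|x|}}$, $\hat\psi=1$ on $[-1,1]$ and $\hat\psi=0$ outside $[-2,2]$. Set $\psi_\Omega(x)=\Omega\psi(\Omega x)$ and
\begin{equation}\label{eq_ba}
f_\Omega=\theta\,\mu'*\psi_\Omega.
\end{equation}
The Ansatz of \cite{CR24} is written in terms of $\alpha_0$, but it equals \eqref{eq_ba}; see End note \ref{note1}. Thus it does not depend on $\alpha_0$, which accounts for the experiments mentioned above.

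\begin{prop}\label{prop_old}
Let $f$ have bandwidth $\Omega>0$ with tolerance $\bu$ and logarithmic uncertainty at most $\sigma\ge0$. Then, for $4\sigma^2/\Omega\le t\le T-4\sigma^2/\Omega$,
\[
|f(t)-f_\Omega(t)|\le C\big[\bu+\theta(\alpha+\Omega)+\theta\Omega^2\loc(\tfrac1{4\omega})\big].
\]
\end{prop}

By \eqref{eq_locsu}, this implies \eqref{eq_old}, where $\bu=\theta$ and $\Omega\ge1$, on a larger window.

To reach the rest of $[0,T]$ we fit a polynomial to the residual $\theta\mu'-f_\Omega$. Let $\Omega T\ge1$, $\sigma\ge1$, $t\in[0,T]$, and set
\[
\kappa=\min\{1,N/c\},\qquad\ell=\kappa^2T,\qquad k=\lceil15\kappa N\rceil,\qquad h=h(t)=\frac1{128\Lambda(t)}.
\]
Let $J\subset[0,T]$ be the closed interval of length $\ell$ whose midpoint is closest to $t$, and let $J'$ be $J$ shortened by $h$ at each end. We use two operators.
\begin{itemize}
\item $A_h$ is convolution with the tent $\chi_h(x)=h^{-2}(h-|x|)_+$. It is a bijection on the polynomials of any given maximal degree.
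\item $\Pi_k$ is the de la Vall\'ee Poussin operator on $J'$, which multiplies the $j$-th Chebyshev coefficient by $\min\{1,(2-j/k)_+\}$. Its values are polynomials of degree less than $2k$, and it fixes polynomials of degree at most $k$. Being twice one Fej\'er mean minus another, it has norm at most $3$ on $C(J')$.
\end{itemize}
For a locally finite measure $\nu$, put $L_t\nu=(A_h^{-1}\Pi_kA_h\nu)(t)$. The \emph{corrected Ansatz} is
\begin{equation}\label{eq_ca}
f^\sharp(t)=f_\Omega(t)+L_t(\theta\mu'-f_\Omega).
\end{equation}
It is linear in $\mu'$, and its only parameters are $\theta$, $\Omega$, $T$ and $\sigma$.

\begin{theo}\label{thm_main}
Let $f$ be observed on $[0,T]$ by an IF sampler with threshold $\theta$.
\begin{itemize}
\item Let the leakage $\alpha\ge0$ and the received spike train $\mu'$ be arbitrary.
\item Let $f$ have logarithmic uncertainty at most $\sigma$, where $\sigma\ge1$.
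\item Let $f$ have bandwidth $\Omega\ge1/T$ with tolerance $\bu$.
\end{itemize}
Then, for every $t\in[0,T]$,
\begin{equation}\label{eq_main}
|f(t)-f^\sharp(t)|\le C\big[\bu+\theta\big(\alpha+\Lambda(t)\big)+\theta\Lambda(t)^2\loc(h(t))\big].
\end{equation}
\end{theo}

Some consequences follow.
\begin{itemize}
\item (\emph{Coverage}) By \eqref{eq_long}, $\Lambda(t)\asymp\Omega$ as soon as $d(t)\ge\sigma/\Omega$. The gap is therefore linear in $\sigma$ and independent of the leakage. For $\omega T\ge2\sigma$, even at $t=0$ and $t=T$ the local bandwidth is only of order $\sigma\Omega$.
\item (\emph{Clock resolution}) If $|f|\le M$ on $[0,T]$ and each spike is moved by at most $\delta$, the last term in \eqref{eq_main} is at most $C\Lambda(t)(\theta+M\delta)$; see End note \ref{note3}. Hence $\delta\asymp\theta/M$ suffices for every $T$. For the same purpose \eqref{eq_old} requires $\delta\lesssim1/(n^2\Omega)$, and $n$ can be of order $MT/\theta$.
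\item (\emph{Lost and spurious spikes}) If every interval of length $2h$ contains at most $p$ such errors, they add at most $ph$ to $\loc(h)$, and $Cp\,\theta\Lambda(t)$ to \eqref{eq_main}.
\item (\emph{Encoding guarantee}) Let $f_1,f_2$ satisfy the hypotheses, with possibly different leakages and numbers of spikes. Decoding both from the output of $f_2$ shows that $|f_1(t)-f_2(t)|$ obeys \eqref{eq_main}, with $\alpha$ the larger leakage and $\loc$ computed between the two outputs.
\end{itemize}

\subsection{Optimality}
Let $\alpha>0$, $\sigma\ge1$ and $\Omega T\ge1$. Let $\mathcal C$ be the class of real signals that satisfy (P1) and have bandwidth $\Omega$ with tolerance $\bu$. The \emph{minimax error} is
\[
\mathcal E(t)=\inf_{\mathcal D}\sup_{f\in\mathcal C}|f(t)-\mathcal D(\mu)|,
\]
where $\mathcal D$ ranges over all functions of the exact output. These may be nonlinear and may depend on every parameter, including $\alpha$.

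\begin{theo}\label{thm_low}
For all $t\in[0,T]$, $\ \mathcal E(t)\asymp\bu+\theta(\alpha+\Lambda(t))$.
\end{theo}

So knowing the leakage improves the worst-case error by at most a constant factor. Moreover, by \eqref{eq_long}, when $\alpha\lesssim\Omega$ and $\omega T\ge2\sigma$ the gap $\sigma/\Omega$ has the right order for the accuracy $O(\theta\Omega)$. The next theorem identifies the constant.

\begin{theo}\label{thm_sharp}
Let $\bu=0$, $0<t<T$, and
\[
\lambda(t)=\sqrt{\omega^2+\frac{N^2}{t(T-t)}}.
\]
For each $\varepsilon>0$ there is $m_0$, depending only on $\varepsilon$, such that $\lambda(t)d(t)\ge m_0$ implies
\[
1-\varepsilon\le\frac{\mathcal E(t)}{\theta\sqrt{\alpha^2+\lambda(t)^2}}\le1+\varepsilon.
\]
\end{theo}

The hypothesis holds if $\omega d\ge m_0$, and also if $d\ge m_0^2T/N^2$. The timing term in \eqref{eq_main} is also of the right order in the interior of the window. We do not prove this near the endpoints.

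\begin{prop}\label{prop_time}
Given $\theta,\Omega,\bu,\su>0$, there is $d_0$ with the following property. If $d(t)\ge d_0$, every decoder that receives the exact phases, and the firing times with total error at most $\su$, has worst-case error at least $\theta\Omega^2\su/C$ at $t$ over $\mathcal C$.
\end{prop}

All the signals used for lower bounds also satisfy the Fourier condition of \cite{CR24} with the same tolerance.

Section \ref{sec_proof} proves Proposition \ref{prop_old} and Theorem \ref{thm_main}, and Section \ref{sec_opt} proves the optimality results. Section \ref{sec_ex} evaluates the local bandwidth. Conclusions and end notes close the article.

\section{Proof of main result}\label{sec_proof}
\subsection{Sensitivity to uncertainties}
\begin{lemma}[Leakage, past and future]\label{lem_res}
Let $f$ have logarithmic uncertainty at most $\sigma$.
\begin{itemize}
\item[(a)] If $[x-h,x+h]\subset[0,T]$, then $|(f-\theta\mu)*\chi_h(x)|\le\theta(\alpha+2/h)$.
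\item[(b)] For $x\in\R$ and $y=\big(\Omega\dist(x,\R\setminus(0,T))\big)^{1/2}$,
\[
|(f-\theta\mu)*\psi_\Omega(x)|\le C\theta(\alpha+\omega)\big(1+e^\sigma(1+y)e^{-y}\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
For $x\in[0,T]$ let $v(x)=\int_{t_j}^xf(s)e^{\alpha(s-x)}ds$, where $t_j$ is the last of $t_0,\dots,t_n$ not exceeding $x$. Then $|v|\le\theta$ and $v(0)=0$. Between firing times $v'+\alpha v=f$, and at $t_j$, $j\ge1$, the function $v$ jumps by $-\theta q_j$.

Under (P1), use the same formula for $x>T$, and let $v(x)=\int_{-\infty}^xf(s)e^{\alpha(s-x)}ds$ for $x<0$. Then $|v|\le\theta e^\sigma$ on $\R$ and, as distributions,
\[
f-\theta\mu=v'+\alpha v+v(0-)\delta_0.
\]
Under (P2), extend $v$ by zero. Then
\[
f-\theta\mu=v'+\alpha v+v(T)\delta_T+f1_{\R\setminus[0,T]}.
\]
In (a) the tent vanishes outside $(0,T)$, so the convolution equals $v*(\chi_h'+\alpha\chi_h)(x)$. It remains to note that $\|\chi_h\|_1=1$ and $\|\chi_h'\|_1=2/h$.

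For (b), convolve either identity with $\psi_\Omega$. The values of $v$ on $[0,T]$ contribute at most $\theta\|\psi_\Omega'+\alpha\psi_\Omega\|_1\lesssim\theta(\alpha+\omega)$. Every other term is supported at distance at least $y^2/\Omega$ from $x$. By the decay of $\psi$, $\psi'$ and the identity $\int_{y^2}^\infty e^{-\sqrt s}ds=2(1+y)e^{-y}$, these terms contribute at most $C\theta(\alpha+\omega)e^\sigma(1+y)e^{-y}$.
\end{proof}

\begin{lemma}[Spikes]\label{lem_sp}
We have $\|(\mu-\mu')*\chi_h\|_\R=h^{-2}\loc(h)$. If $h\le1/(4\omega)$, then also $\|(\mu-\mu')*\psi_\Omega\|_\R\le Ch^{-2}\loc(h)$.
\end{lemma}
\begin{proof}
The first claim is the definition of $\loc$. The function $G=(\mu-\mu')*\psi_\Omega$ lies in $B_{2\omega}$, so $\|G-G*\chi_h\|_\R\le2\omega h\|G\|_\R\le\frac12\|G\|_\R$. Hence $\|G\|_\R\le2\|G*\chi_h\|_\R\le2\|\psi\|_1h^{-2}\loc(h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_old}]
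Write
\[
f-f_\Omega=(f-f*\psi_\Omega)+(f-\theta\mu)*\psi_\Omega+\theta(\mu-\mu')*\psi_\Omega.
\]
Convolution with $\psi_\Omega$ fixes $B_\omega$ (End note \ref{note2}), so the first term is at most $C\bu$. For the second use Lemma \ref{lem_res}(b), where $y\ge2\sigma$ and so $e^\sigma(1+y)e^{-y}\le(1+2\sigma)e^{-\sigma}\le2$. For the third use Lemma \ref{lem_sp}.
\end{proof}

\subsection{The boundary correction}
From now on $\Omega T\ge1$ and $\sigma\ge1$. The integrand in \eqref{eq_N} is supported in $[0,s_0]$, where $s_0=\arsinh(N/c)$. There it is at most $N$ and, by convexity of $\sinh$, at least $N(1-s^2/s_0^2)^{1/2}$. Thus
\begin{equation}\label{eq_Nb}
\tfrac\pi4N\arsinh(N/c)\le\sigma\le N\arsinh(N/c).
\end{equation}
In particular $N^2\ge c\sigma\ge c\ge1$, which gives
\begin{equation}\label{eq_el}
1\le\kappa N,\qquad k\le16\kappa N,\qquad\omega\ell=2c\kappa^2\ge2,\qquad\omega\le\Lambda(t)\le3N^2/T.
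\end{equation}

\begin{lemma}[Stability]\label{lem_stab}
For every locally finite measure $\nu$, $\ |L_t\nu|\le C\|\nu*\chi_h\|_{J'}$.
\end{lemma}
\begin{proof}
Let $q=\Pi_kA_h\nu$ and $\Lambda=\Lambda(t)$. As $\|\Pi_k\|\le3$, it suffices to show that $|A_h^{-1}q(t)|\le C\|q\|_{J'}$.

\emph{Step 1: an interior point.} We have $t\in J$, $\dist(t,\partial J)=\min\{d,\ell/2\}$, and $1/\Lambda\le\ell/2$ by \eqref{eq_el}. So there is $t'\in J$ with $|t-t'|\le1/\Lambda$ and
\[
\varrho:=\dist(t',\partial J)=\max\{\min\{d,\ell/2\},1/\Lambda\}.
\]
We claim that
\begin{equation}\label{eq_rho}
N^2\le2\Lambda^2T\varrho.
\end{equation}
If $d>\ell/2$, then $\kappa=N/c$ and $\varrho=\ell/2$, so $2\Lambda^2T\varrho\ge\omega^2T\ell=4N^2$. If $d\le\ell/2$, the definition of $\Lambda$ gives $N^2\le2\Lambda^2\max\{Td,T^2/N^2\}$. Hence $N^2\le2\Lambda^2Td$ or $N^2\le\sqrt2\,\Lambda T$, and each of these implies \eqref{eq_rho}.

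\emph{Step 2: growth of $q$.} Write $J'=[t'-A,t'+B]$. Since $h\le\varrho/2\le\ell/4$, we have $AB\ge\varrho\ell/8$. The Bernstein--Walsh lemma \cite[Theorem 5.5.7]{Ran95} gives $|q(t'+z)|\le\|q\|_{J'}e^{2k\Gamma}$, where $\Gamma\ge0$ and
\[
\cosh\Gamma=\frac{|A+z|+|B-z|}{A+B}\le1+\frac{|z|^2}{2AB}.
\]
Here we used $|A+z|\le A+\re z+|z|^2/(2A)$ and the analogous bound for $|B-z|$. So $\Gamma\le|z|/\sqrt{AB}$. By \eqref{eq_el} and \eqref{eq_rho},
\[
\frac{2k}{\sqrt{AB}}\le\frac{32\sqrt8\,N}{\sqrt{T\varrho}}\le128\Lambda=\frac1h.
\]
Therefore $|q(t+z)|\le C\|q\|_{J'}e^{|z|/h}$ for all complex $z$.

\emph{Step 3: deconvolution.} Cauchy's estimate on the circle of radius $jh$ gives $h^j|q^{(j)}(t)|\le Ce^j\|q\|_{J'}$. Since $\int\chi_1(x)e^{-zx}dx=(\sinh(z/2)/(z/2))^2$, we have
\[
A_h^{-1}q=\sum_{j\ge0}b_jh^jq^{(j)},\qquad\text{where}\quad\sum_{j\ge0}b_jz^j=\Big(\frac{z/2}{\sinh(z/2)}\Big)^2.
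\]
The last series has radius of convergence $2\pi>e$, so $\sum_j|b_j|e^j<\infty$, and the claim follows.
\end{proof}

\begin{lemma}[Consistency]\label{lem_cons}
If $G\in B_{2\omega}$, then $|G(t)-L_tG|\le Ce^{-\sigma}\|G\|_\R$.
\end{lemma}
\begin{proof}
Let $p$ be the Taylor polynomial of $G$ of degree $k-1$ at the midpoint of $J$. Bernstein's inequality gives $\|G-p\|_J\le(\omega\ell)^k\|G\|_\R/k!\le(e\omega\ell/k)^k\|G\|_\R$. Put $x=N/c$. Since $2e^2<15$, we have $e\omega\ell/k\le e^{-1}\min\{1,1/x\}$. Moreover, by \eqref{eq_Nb},
\[
k(1+\log^+x)\ge N\min\{1,x\}(1+\log^+x)\ge N\arsinh x\ge\sigma.
\]
So $\|G-p\|_J\le e^{-\sigma}\|G\|_\R$. Now $L_tp=p(t)$, and Lemma \ref{lem_stab} gives $|L_t(G-p)|\le C\|G-p\|_J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Let $E$ be the bracket in \eqref{eq_main}. Choose $g\in B_\omega$ with $\|f-g\|_\R\le\bu$, and set
\[
\nu=g-\theta\mu'=(g-f)+(f-\theta\mu)+\theta(\mu-\mu'),\qquad G=\nu*\psi_\Omega=g-f_\Omega\in B_{2\omega}.
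\]
Lemmas \ref{lem_res} and \ref{lem_sp}, applied to this decomposition, give
\[
\|\nu*\chi_h\|_{J'}\le CE,\qquad\|G\|_\R\le Ce^\sigma E.
\]
Since $\theta\mu'-f_\Omega=G-\nu$, definition \eqref{eq_ca} yields
\[
g(t)-f^\sharp(t)=\big(G(t)-L_tG\big)+L_t\nu.
\]
Both terms are at most $CE$ in modulus, by Lemmas \ref{lem_cons} and \ref{lem_stab}. Finally $|f(t)-g(t)|\le\bu\le E$. \qed

\section{Proof of optimality}\label{sec_opt}
\subsection{Signals that cannot be distinguished}
\begin{lemma}\label{lem_sil}
Let $F\in B_\omega\cap L^2(\R)$ be real, with $\|F\|_{[0,T]}+|F(0)|<1$ and $\|F\|_\R\le e^\sigma/2$. Then $\mathcal E(t)\ge\theta|F'(t)+\alpha F(t)|$.
\end{lemma}
\begin{proof}
Let $f=\theta(F'+\alpha F)\in B_\omega\cap L^2$. Then
\[
\int_{-\infty}^xf(s)e^{\alpha(s-x)}ds=\theta F(x),\qquad\int_0^xf(s)e^{\alpha(s-x)}ds=\theta\big(F(x)-e^{-\alpha x}F(0)\big).
\]
So $f$ and $-f$ produce no spikes and belong to $\mathcal C$. Every decoder errs by at least $|f(t)|$ on one of them.
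\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_low}]
The upper bound is Theorem \ref{thm_main}. We bound $\mathcal E(t)$ from below by each term in turn.

\emph{Step 1: the terms $\bu$, $\alpha$ and $\omega$.} The signal $f(x)=\bu\sinc^2(x-t)\cos(R(x-t))$ has $f(t)=\|\hat f\|_1=\bu$. For $R>2$, its leaky integral from $-\infty$ is at most $\int|\hat f(\xi)|\,|2\pi\xi|^{-1}d\xi\le\bu/(R-2)$. For large $R$ the signals $\pm f$ thus lie in $\mathcal C$ and produce no spikes, so $\mathcal E(t)\ge\bu$. Next, apply Lemma \ref{lem_sil} to
\[
\tfrac13\sinc(\omega(x-t))\qquad\text{and}\qquad\tfrac13\sin\big(\tfrac\omega2(x-t)\big)\sinc\big(\tfrac\omega2(x-t)\big).
\]
This gives $\mathcal E(t)\ge\theta\alpha/3$ and $\mathcal E(t)\ge\theta\omega/6$.

\emph{Step 2: reduction.} Suppose that $F\in B_\omega\cap L^2$ is real and
\begin{equation}\label{eq_F}
\|F\|_{[0,T]}\le\tfrac13,\qquad\|F\|_\R\le\tfrac13e^\sigma.
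\end{equation}
Then Lemma \ref{lem_sil} and Step 1 give $2\mathcal E(t)\ge\theta|F'(t)|$. It is therefore enough to find such an $F$ with
\begin{equation}\label{eq_Fd}
|F'(t)|\gtrsim\min\big\{N^2/T,\ N/\sqrt{t(T-t)}\big\}.
\end{equation}
By reflection we may assume that $t\le T/2$. If $\kappa N<8$, then $N^2/T\le32\omega$. If $t>\ell/2$, then $\kappa<1$ and $N^2/(t(T-t))\le\omega^2$. In both cases $\Lambda(t)\lesssim\omega$ and Step 1 suffices. So assume that $\kappa N\ge8$ and $t\le\ell/2$.

\emph{Step 3: construction.} Let $K=\lfloor\kappa N/8\rfloor\ge\kappa N/16$, and let $\mathsf T_j$ be the Chebyshev polynomials. For $1\le j\le K$ set
\[
F_j(x)=\tfrac13\,\mathsf T_j(1-2x/\ell)\,\sinc^{K+1}\Big(\frac{\omega(x-t)}{2K}\Big).
\]
These functions lie in $B_\omega\cap L^2$, and $|F_j|\le1/3$ on $[0,\ell]$. With $r=|x-t|$ and $X=\max\{1,N/c\}$, we have $K/(\omega\ell)\le X/16$ and
\begin{equation}\label{eq_Fj}
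3|F_j(x)|\le\Big[\Big(2+\frac{4r}\ell\Big)\min\Big\{1,\frac{2K}{\omega r}\Big\}\Big]^K\le(3X)^K.
\end{equation}
For all $s>0$, $\min\{1,s\}\log(3\max\{1,s\})\le2\arsinh s$. Hence $K\log(3X)\le\frac14N\arsinh(N/c)\le\sigma$. If $\ell<x\le T$, then $X=1$ and $r\ge\ell/2$, so the bracket in \eqref{eq_Fj} is at most $16K/(\omega\ell)\le1$. Thus every $F_j$ satisfies \eqref{eq_F}.

\emph{Step 4: the derivative.} Write $1-2t/\ell=\cos\varphi$ with $0\le\varphi\le\pi/2$. Then
\[
|F_j'(t)|=\frac2{3\ell}\,\frac{j|\sin j\varphi|}{\sin\varphi},\qquad\sin\varphi\le2\sqrt{t/\ell},
\]
where the quotient is $j^2$ for $\varphi=0$. If $K\varphi\le\pi/2$, then $|F_K'(t)|\gtrsim K^2/\ell\gtrsim N^2/T$. Otherwise $\sin\varphi\ge1/K$, and $S=\max_{j\le K}j|\sin j\varphi|$ satisfies
\[
\frac K4\le\frac{2K+1}4-\frac{\sin(2K+1)\varphi}{4\sin\varphi}=\sum_{j=1}^K\sin^2j\varphi\le\int_0^\infty\min\{1,S^2/s^2\}\,ds=2S.
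\]
So $|F_j'(t)|\gtrsim K/\sqrt{t\ell}\gtrsim N/\sqrt{t(T-t)}$ for some $j$. This proves \eqref{eq_Fd}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_time}]
Fix a real Schwartz function $\varphi$ with $\hat\varphi$ supported in $[-1,1]$ and $\varphi(0)\ne\varphi(-1)$. Fix a smooth $\eta$ with $1_{[-1,1]}\le\eta\le1_{[-2,2]}$. For $R\ge1$ let
\[
f_1(x)=\frac{\theta\Omega^2\su}{\|\varphi\|_1}\,\varphi(\Omega(x-t))\,\eta\Big(\frac{\Omega(x-t)}R\Big),\qquad f_2(x)=f_1(x-1/\Omega).
\]
Since $\varphi\,\eta(\cdot/R)\to\varphi$ in the Schwartz space, we can fix $R$ such that $\int_{|\xi|>\Omega}|\hat f_i|\le\bu$. Let $d_0=(2R+1)/\Omega$. If $d(t)\ge d_0$, both signals are supported in $[0,T]$. Hence $\pu=0$, $\fu\le\theta$, and they belong to $\mathcal C$.

The output of $f_2$ is that of $f_1$ delayed by $1/\Omega$. It has $n\le\|f_1\|_1/\theta\le\Omega\su$ spikes, so the total displacement is at most $\su$. The decoder may thus receive the same data for both signals, while $|f_1(t)-f_2(t)|\asymp\theta\Omega^2\su$.
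\end{proof}

\subsection{A majorant for bandlimited functions}
Let $a,\beta>0$ satisfy $a\beta=c$, and put $b=(a^2+N^2/\beta^2)^{1/2}$. The function $\beta^2+N^2/(a^2-z^2)$ omits $(-\infty,0]$ in the upper half-plane. Using the principal root, define
\[
\Phi(z)=\int_0^z\sqrt{\beta^2+\frac{N^2}{a^2-\zeta^2}}\,d\zeta,\qquad u_{a,\beta}(x+iy)=\im\Phi(x+i|y|).
\]
We shall use this function twice, in time with $(a,\beta)=(T/2,\omega)$ and in frequency with $(a,\beta)=(\omega,T/2)$. Both choices have the same $c$, and hence the same $N$.

\begin{lemma}\label{lem_maj}
The function $u=u_{a,\beta}$ has the following properties.
\begin{itemize}
\item[(a)] It is continuous, and $u(z)-\beta|\im z|$ is bounded. On $\R$ it is even, vanishes on $[0,a]$, increases on $[a,b]$, and equals $\sigma$ on $[b,\infty)$.
\item[(b)] If $g\in B_\beta$, $\|g\|_{[-a,a]}\le1$ and $\|g\|_\R\le e^\sigma$, then $|g|\le e^u$ on $\mathbb C$.
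\item[(c)] If $|x_0|<a$, $0<\eta<1$ and $|z-x_0|\le\eta(a-|x_0|)$, then $u(z)\le\Phi'(x_0)|\im z|/(1-\eta)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The singularities of $\Phi'$ at $\pm a$ are integrable, $\Phi'(z)=\beta+O(|z|^{-2})$ at infinity, and $\Phi(-\bar z)=-\overline{\Phi(z)}$. The boundary values of $\Phi'$ are real for $|x|<a$ and $|x|>b$. On $(a,b)$ they equal $i(N^2/(x^2-a^2)-\beta^2)^{1/2}$. After the substitution $x=a\cosh s$, the integral of this root over $(a,b)$ becomes \eqref{eq_N}.

(b) For $a<|x|<b$ we have $\partial_yu(x+i0)=\re\Phi'(x+i0)=0$. By reflection, $u$ is harmonic in the domain $U=\mathbb C\setminus\{x\in\R:|x|\le a\text{ or }|x|\ge b\}$. So $\log|g|-u$ is subharmonic in $U$. It is bounded above, because $|g(z)|\le e^{\sigma+\beta|\im z|}$, and it is at most $0$ at every finite boundary point. The extended maximum principle \cite[Theorem 3.6.9]{Ran95} allows the exceptional boundary point $\infty$, and gives $\log|g|\le u$.

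(c) In the disc, $|a^2-z^2|\ge(1-\eta)^2(a^2-x_0^2)$, so $|\Phi'(z)|\le\Phi'(x_0)/(1-\eta)$. Integrate vertically from the real axis, where $u=0$.
\end{proof}

In the rest of this section $\bu=0$, $\lambda=\lambda(t)$, $m=\lambda d\ge1$, $a=T/2$ and $x_0=t-a$. Then $a^2-x_0^2=t(T-t)$ and $a-|x_0|=d$. For the pair $(a,\omega)$ we have $\Phi'(x_0)=\lambda$.

\subsection{The upper bound in Theorem \ref{thm_sharp}}
Let $f_1,f_2\in\mathcal C$ have the same output, and put $f=(f_1-f_2)/(2\theta)\in B_\omega$. Consider the decoder that returns the midpoint of the range of values at $t$ compatible with the output. It shows that $\mathcal E(t)\le\theta\sup|f(t)|$, the supremum being over all such pairs.

\emph{Step 1: growth in the complex plane.} By Theorem \ref{thm_main} and \eqref{eq_el}, $|f|\lesssim\alpha+N^2/T$ on $[0,T]$. By Lemma \ref{lem_res}(b), $|f|=|f*\psi_\Omega|\lesssim(\alpha+N^2/T)e^\sigma$ on $\R$. Also $N^2/T\le\lambda^2d=\lambda m$. Fix $0<\eta<1/2$ and let $\tau_0=\lambda/(1-\eta)$. Lemma \ref{lem_maj} gives
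\[
|f(z)|\le Cm(\alpha+\lambda)e^{\tau_0|\im z|},\qquad|z-t|\le\eta d.
\]
Consider the entire function $V(z)=\int_0^zf(\zeta)e^{\alpha(\zeta-z)}d\zeta$, which satisfies $V'+\alpha V=f$. Since the spikes agree, on $[0,T]$ it equals $(v_1-v_2)/(2\theta)$, where $v_1,v_2$ are the states from Lemma \ref{lem_res}. So $|V|\le1$ there. On the vertical segment from $\re z$ to $z$ we have $|e^{\alpha(\zeta-z)}|=1$, and integrating along it gives
\[
|V(z)|\le Qe^{\tau_0|\im z|}\quad\text{for }|z-t|\le\eta d,\qquad Q=Cm(1+\alpha/\lambda).
\]

\emph{Step 2: a local Boas inequality.} We localize the residue proof of the classical interpolation formula; compare \cite{Boas,Tao26}. Set $r=\eta d/3$ and $\tau=\tau_0+\eta\lambda$, and take $m$ so large that $\tau r\ge\pi$. Choose $\gamma\in(0,\pi)$ with $\tau\cot\gamma=-\alpha$, and let
\[
H(z)=V(z)\exp\Big(-\frac{\eta\lambda(z-t)^2}{2r}\Big),\qquad S(z)=\sin(\tau(z-t)+\gamma).
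\]
We integrate $H(z)/((z-t)^2S(z))$ around a rectangle with horizontal sides $\im z=\pm r/2$. Its vertical sides lie on either side of $t$, at distances in $[r,2r]$, and pass through real points where $|S|=1$. The rectangle is contained in the disc $|z-t|\le\eta d$.

On the contour, $|S(z)|\ge\frac14e^{\tau|\im z|}$. On the horizontal sides this gives $|H/S|\le4Q\exp(-\eta\lambda r/2+\eta\lambda r/8)$. On the vertical sides it gives $|H/S|\le4Q\exp(-\eta\lambda(r^2-r^2/4)/(2r))$. Both bounds equal $4Qe^{-\eta^2m/8}$. Hence the integral has modulus at most $CQr^{-1}e^{-\eta^2m/8}$.

The residue at $t$ is $(H'(t)+\alpha H(t))/\sin\gamma=f(t)/\sin\gamma$. The other poles are real points $t+(j\pi-\gamma)/\tau$, at which $|H|\le1$. Their residues have total modulus at most $\sum_{j\in\mathbb Z}\tau/(j\pi-\gamma)^2=\tau/\sin^2\gamma$. Since $\tau/\sin\gamma=\sqrt{\alpha^2+\tau^2}$, we obtain
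\[
|f(t)|\le\sqrt{\alpha^2+\tau^2}+C\eta^{-1}(\alpha+\lambda)e^{-\eta^2m/8}.
\]
Choosing first $\eta$ small and then $m$ large proves the upper bound. \qed

\subsection{The lower bound in Theorem \ref{thm_sharp}}
Translate the window to $I=[-a,a]$. Fix $\rho\in(1/2,1)$ and put $\xi_0=\rho^2\lambda$. Below, $o(1)$ refers to $m\to\infty$, at a rate depending only on $\rho$. We construct $G\in B_\omega\cap L^2$ with
\begin{equation}\label{eq_G}
\begin{gathered}
\|G\|_I\le1+o(1),\qquad G(-a)=o(1),\qquad\|G\|_\R\le e^\sigma/2,\\
G(x_0)=1+o(1),\qquad G'(x_0)=i\xi_0+\lambda\,o(1).
\end{gathered}
\end{equation}
This suffices. Indeed, multiply $G$ by a unimodular constant so that $G'(x_0)+\alpha G(x_0)\ge0$, take the real part on $\R$, and divide by a suitable factor $1+o(1)\ge1$. Lemma \ref{lem_sil} then gives $\mathcal E(t)\ge(1-o(1))\,\theta\sqrt{\alpha^2+\rho^4\lambda^2}$, and $\rho$ can be taken arbitrarily close to $1$.

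If $\rho\lambda\le\omega$, then $G(x)=e^{i\xi_0(x-x_0)}\sinc((1-\rho)\omega(x-x_0))$ satisfies \eqref{eq_G}, because $\omega d\ge\rho m$. So assume that $\omega<\rho\lambda$. Put $s=\lambda/\sqrt m$, so that $sd=\sqrt m$. We shall approximate on $I$ the wave packet
\[
\phi(x)=e^{i\xi_0(x-x_0)}e^{-s^2(x-x_0)^2/2}=\int_\R e^{i\xi(x-x_0)}g_s(\xi-\xi_0)\,d\xi,
\]
where $g_s$ is the centered Gaussian density of variance $s^2$.

\emph{Step 1: the majorant in frequency.} Let $\tilde u=u_{\omega,a}$, and let $w=\sigma-\tilde u$ on $\R$. By Lemma \ref{lem_maj}(a), $w$ is nonnegative, even and nonincreasing on $[0,\infty)$. It is supported in $[-\tilde b,\tilde b]$, where $\tilde b=(\omega^2+N^2/a^2)^{1/2}\le\lambda$. The bounded harmonic function $\sigma+ay-\tilde u$ on the upper half-plane is the Poisson integral of $w$. Thus, for $y>0$,
\begin{equation}\label{eq_P}
\tilde u(\xi\pm iy)=\sigma+ay-P(\xi,y),\qquad P(\xi,y)=\frac y\pi\int\frac{w(p)\,dp}{(\xi-p)^2+y^2}.
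\end{equation}
Differentiating at $y=0$ gives, for $\xi>\tilde b$,
\[
D(\xi):=\frac1\pi\int\frac{w(p)\,dp}{(\xi-p)^2}=a-\sqrt{a^2-\frac{N^2}{\xi^2-\omega^2}}.
\]

We claim that
\begin{equation}\label{eq_Pl}
P(\xi,s)\ge(1-o(1))\,\frac{sd}\rho\qquad\text{for }|\xi|\le\rho\lambda.
\end{equation}
The function $P(\cdot,s)$ is a convolution of two even functions that are nonincreasing on $[0,\infty)$, so it has the same properties. It is thus enough to treat $\xi=\rho\lambda$. Put $\xi_1=\lambda+s/\rho$. We have $w(\rho p)\ge w(p)$, and $(\lambda-p)^2+(s/\rho)^2\le(\xi_1-p)^2$ for $p\le\lambda$. Therefore
\[
P(\rho\lambda,s)=\frac s{\pi\rho}\int\frac{w(\rho p)\,dp}{(\lambda-p)^2+(s/\rho)^2}\ge\frac s\rho D(\xi_1).
\]
Let $\delta=(\xi_1^2-\lambda^2)/(\xi_1^2-\omega^2)$. Since $s/\lambda=m^{-1/2}$ and $\lambda^2-\omega^2\ge(1-\rho^2)\lambda^2$, we have $\delta=o(1)$. As $N^2/(\xi_1^2-\omega^2)=(1-\delta)(a^2-x_0^2)$,
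\[
D(\xi_1)=\frac{(1-\delta)(a^2-x_0^2)}{a+\sqrt{x_0^2+\delta(a^2-x_0^2)}}\ge\frac{(1-\delta)(a^2-x_0^2)}{(1+\sqrt\delta)(a+|x_0|)}=(1-\sqrt\delta)\,d.
\]
This proves \eqref{eq_Pl}.

\emph{Step 2: a dual estimate.} For a complex measure $\nu$ on $I$, let $\check\nu(\zeta)=\int e^{i\zeta x}d\nu(x)$, which belongs to $B_a$. We show that, with $\epsilon_m=o(1)$ independent of $\nu$,
\begin{equation}\label{eq_dual}
\Big|\int\phi\,d\nu\Big|\le\epsilon_m\big(\|\nu\|+e^\sigma\|\check\nu\|_{[-\omega,\omega]}\big).
\end{equation}
Normalize the bracket to be $1$. Lemma \ref{lem_maj}(b), applied to $e^\sigma\check\nu$, gives $|\check\nu|\le e^{\tilde u-\sigma}$. In
\[
\int\phi\,d\nu=\int_\R\check\nu(\zeta)e^{-i\zeta x_0}g_s(\zeta-\xi_0)\,d\zeta
\]
shift the contour to $\im\zeta=\pm s$, with the sign for which $|e^{-i\zeta x_0}|=e^{-s|x_0|}$. The shift is allowed because $\check\nu$ is bounded in horizontal strips. By \eqref{eq_P},
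\[
\Big|\int\phi\,d\nu\Big|\le e^{1/2}\int_\R e^{sd-P(\xi,s)}g_s(\xi-\xi_0)\,d\xi.
\]
For $|\xi|\le\rho\lambda$ use \eqref{eq_Pl}. For the other $\xi$ use $P\ge0$ and $|\xi-\xi_0|\ge(\rho-\rho^2)\sqrt m\,s$. The last integral is then at most
\[
\exp\big(-\sqrt m\,(\rho^{-1}-1-o(1))\big)+2\exp\big(\sqrt m-(\rho-\rho^2)^2m/2\big)=o(1).
\]

\emph{Step 3: approximation.} Consider the functions on $I$ of the form $G+R$, where $R\in C(I)$, $\|R\|_I\le\epsilon_m$, and
\[
G(x)=\int\gamma(\xi)e^{i\xi x}d\xi,\qquad\gamma\in C_c^\infty(-\omega,\omega),\quad\|\gamma\|_1\le\epsilon_me^\sigma.
\]
They form a convex balanced subset of $C(I)$, whose support function is the right-hand side of \eqref{eq_dual}. By the Hahn--Banach theorem, $\phi$ lies in its closure. So there is $G\in B_\omega\cap L^2$ with $\|G-\phi\|_I\le2\epsilon_m$ and $\|G\|_\R\le\epsilon_me^\sigma$. Since $|\phi|\le1$, $\phi(x_0)=1$ and $|\phi(-a)|\le e^{-m/2}$, all of \eqref{eq_G} holds for large $m$, except possibly the claim about $G'$.

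For large $m$, Lemma \ref{lem_maj} gives $|G(z)|\le2e^{2\lambda|\im z|}$ when $|z-x_0|\le d/2$. Hence $H(z)=G(x_0+z/\lambda)-e^{i\rho^2z}$ is bounded by an absolute constant on $|z|\le1$, and $|H''|\le C$ on $[0,1/2]$. Also $\|H\|_{[0,1/2]}\le2\epsilon_m+1/m=:\epsilon_m'$. Taylor's formula with step $\sqrt{\epsilon_m'}$ gives $|H'(0)|\le C\sqrt{\epsilon_m'}$. This is the remaining claim in \eqref{eq_G}. \qed

\section{Examples of local bandwidth}\label{sec_ex}
\subsection{Long windows}
Let $\omega T\ge2\sigma$, that is, $c\ge\sigma$. By \eqref{eq_Nb} and $\arsinh x\ge0.88\min\{x,1\}$, we have $c\sigma\le N^2\le3c\sigma$. Together with $t(T-t)\asymp Td$, this gives \eqref{eq_long}.

If $\omega T/\sigma\to\infty$, then $N/c\to0$, and \eqref{eq_N} reads
\[
\sigma=\int_0^{N/c}\frac{\sqrt{N^2-c^2x^2}}{\sqrt{1+x^2}}\,dx\sim\frac{\pi N^2}{4c}.
\]
So, when in addition $\lambda d\to\infty$, Theorem \ref{thm_sharp} becomes
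\[
\mathcal E(t)\sim\theta\sqrt{\alpha^2+4\pi^2\Omega^2+4\Omega\sigma\Big(\frac1t+\frac1{T-t}\Big)}.
\]

\subsection{Small thresholds}
Fix $\alpha$, $\Omega$, $T$ and a bound $\Delta$ for the past and future charges. Let $\bu=0$ and $\theta\to0$, so that $\sigma=\log(\Delta/\theta)\to\infty$. The window \eqref{eq_oldw} is eventually empty. On $[0,s_0]$ the integrand in \eqref{eq_N} is at least $N-c\sinh s$, so $0\le N\arsinh(N/c)-\sigma\le N$. Hence $N\sim\sigma/\log\sigma$. Theorems \ref{thm_sharp} and \ref{thm_low} give, for fixed $0<t<T$,
\[
\mathcal E(t)\sim\frac{\theta}{\sqrt{t(T-t)}}\,\frac{\log(1/\theta)}{\log\log(1/\theta)},\qquad
\mathcal E(0)\asymp\mathcal E(T)\asymp\frac\theta T\Big(\frac{\log(1/\theta)}{\log\log(1/\theta)}\Big)^2.
\]
On a fixed window, the signal is therefore recovered uniformly up to the endpoints, but no decoder has worst-case error $O(\theta)$.

\section{Conclusions}
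The worst-case accuracy of IF decoding is governed by the threshold, the true leakage and the local bandwidth. The number of spikes plays no role, and uncertainty about the leakage costs at most a constant factor. The corrected Ansatz attains this accuracy on the whole observation window, up to a constant that we have not tried to optimize. We have not determined the exact constant where $\lambda(t)d(t)$ stays bounded, nor whether the timing term in \eqref{eq_main} is optimal near the endpoints.

\section{End notes}
\subsection{End note}\label{note1}
In \cite{CR24} the Ansatz is defined, with $t'_{n+1}=\infty$, as
\[
\theta\sum_{j=1}^n\sum_{i=1}^jq_i(\alpha_0\psi_\Omega+\psi_\Omega')*\big(e^{\alpha_0(t_i'-\cdot)}1_{[t_j',t_{j+1}')}\big).
\]
Summing first over $j\ge i$ produces $E_i=e^{\alpha_0(t_i'-\cdot)}1_{[t_i',\infty)}$. Since $E_i'+\alpha_0E_i=\delta_{t_i'}$, the sum equals \eqref{eq_ba}.

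\subsection{End note}\label{note2}
Let $g\in B_\omega$ and $0<\epsilon<1$. The function $g((1-\epsilon)x)\sinc(\epsilon\omega x)$ lies in $B_\omega\cap L^2$. By the Paley--Wiener theorem it is fixed by convolution with $\psi_\Omega$. Dominated convergence as $\epsilon\to0$ gives $g*\psi_\Omega=g$.

\subsection{End note}\label{note3}
If $|f|\le M$ on $[0,T]$, consecutive firing times are at least $\theta/M$ apart. If also $|t_j-t_j'|\le\delta$ for all $j$, each point lies in at most $1+2M\delta/\theta$ of the segments joining $t_j$ to $t_j'$. The derivative of $(h-|\cdot-y|)_+$ has $L^1$ norm $2h$. Hence $\loc(h)\le2h(1+2M\delta/\theta)$.

\end{document}
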